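\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[R-matrix Poisson Algebras and the Casimir Operator]
{R-matrix Poisson Algebras and the Casimir Operator on the Exterior Square}
\author{Claude}
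\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of Zwicknagl's classification \cite{Z} of the
simple modules whose symmetric algebra is Poisson under the bracket of a
classical $r$-matrix. The same method yields his theorem that these are exactly
the simple modules whose braided symmetric algebra is a flat deformation.

We first describe the results for a complex simple Lie algebra $\fg$. Fix an
invariant form, and for each positive root $\alpha$ choose root vectors with
$(E_\alpha,F_\alpha)=1$. The symmetric algebra $S(V)$ of a $\fg$-module $V$
carries the bracket
\begin{equation}\label{eq:bracket}
\{f,g\}=\sum_{\alpha>0}\bigl(E_\alpha(f)F_\alpha(g)-F_\alpha(f)E_\alpha(g)\bigr).
\end{equation}
Write $c\in S^2\fg$ for the Casimir tensor and $\bc\in\Lambda^3\fg$ for the
invariant given by the Lie bracket. The following is
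\cite[Main Theorem 1.1]{Z}.

\begin{maintheorem}[Theorem \ref{th:main}]\label{th:intro}
Let $V$ be a nontrivial finite-dimensional simple $\fg$-module, with
$(\fg,V)\not\cong(sp_{2n},\CC^{2n})$. Each of the following conditions implies
all the others.
\begin{enumerate}
\item The bracket \eqref{eq:bracket} satisfies the Jacobi identity.
\item $\bc(\Lambda^3V)=0$.
\item $V$ is geometrically decomposable in the sense of Howe \cite{Ho}.
\item $\Hom_\fg(\Lambda^3V,S^3V)=0$.
\item $\Lambda^2V$ is simple.
\end{enumerate}
\end{maintheorem}

We prove the full form \cite[Main Theorem 3.12]{Z}, which includes the
symplectic case, all classical $r$-matrices and the list of modules. We also
prove its extension to semisimple Lie algebras (Theorem \ref{th:semisimple}).

The proof in \cite{Z} passes through the list. It excludes the other modules
type by type, using Levi subalgebras and explicit evaluations of $\bc$. It treats
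the remaining ones using known plethysms, stabilization of tensor product
multiplicities and computer calculations, and it obtains (3) from Howe's
classification. We know of no other proof of the whole theorem. The modules
satisfying (5) were listed by Dynkin \cite[Theorem 4.7]{Dy}, and Moroianu and
Semmelmann \cite{MS} recovered that list from the classification and the Betti
numbers of Hermitian symmetric spaces.

None of these results is used below. We prove the equivalences directly, starting
from the following criterion.

\begin{theorem}[Theorem \ref{th:criterion}]\label{th:introcriterion}
A simple module $V$ with highest weight $\lambda\ne0$ and lowest weight $\nu$
satisfies $\bc(\Lambda^3V)=0$ if and only if $c$ is a scalar on $\Lambda^2V$ or
$\lambda-\nu$ is a root.
\end{theorem}

The second alternative occurs only for the natural modules of $sl_n$ and
$sp_{2n}$ and their duals, which accounts for the exception in Theorem
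\ref{th:intro}. Let $v$ and $u$ be highest and lowest weight vectors. We prove
the criterion by evaluating $\bc$ on $v\otimes v\otimes u$ and
$u\otimes u\otimes v$. We then compare the mean value of $c$ at $v\wedge u$ with
its eigenvalues on $\Lambda^2V$. This shows that (1)--(5) hold precisely when
$\lambda$ is a multiple of a fundamental weight $\omega_i$ and the coefficient of
$\alpha_i$ in $\lambda-\nu$ is at most $2$. The list is read off from this
inequality.

Berenstein and Zwicknagl \cite{BZ} attach to a finite-dimensional
$U_q(\fg)$-module $V^q$ a braided symmetric algebra. They call $V^q$ \emph{flat}
if this algebra has the Hilbert series of $S(V)$, where $V$ is the classical
limit. Theorem \ref{th:introcriterion} leads directly to
\cite[Main Theorem 1.2]{Z}.

\begin{maintheorem}[Theorem \ref{th:flat}]
Flatness of $V^q$ is equivalent to the Jacobi identity for the bracket
\eqref{eq:bracket} on $S(V)$.
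\end{maintheorem}

In \cite{Z} this is proved for simple modules, from the multiplicities in degree
three and Drinfeld's theorem on deformations of quadratic algebras. For modules
coming from Abelian nilradicals, flatness was obtained independently by
Heckenberger and Kolb \cite{HK}. Our proof estimates the rank of one operator in
each degree, and it covers non-simple modules as well.

Several ingredients come from earlier work. The idea of testing $\bc$ on a tensor
containing both $v$ and $u$ appears in \cite[Section 6.1]{Z}, where it gives a
necessary condition for self-dual modules. The easy direction of Theorem
\ref{th:introcriterion} also follows \cite{Z}. The condition that $\Lambda^2V$ be
a Casimir eigenspace is central in Landsberg and Manivel \cite{LM1}. The proof of
Proposition \ref{pr:geometric} adapts an argument of Kostant \cite{Ko} for the
adjoint module, whose wider scope is noted in \cite{LM2}. The operator in the
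flatness proof is the braided symmetrizer of Woronowicz \cite{Wo}, which was
studied for $U_q(\fg)$-modules by Rosso \cite{Ro} and Ufer \cite{Uf}. What we add
is the ``only if'' part of Theorem \ref{th:introcriterion} and the direct
deduction of both main theorems from it.

Section \ref{se:brackets} fixes notation and expresses the Jacobi identity
through $\bc$. Section \ref{se:poisson} proves the criterion, states the
classification and extends it to semisimple Lie algebras. Section
\ref{se:quantum} treats flatness. Theorem \ref{th:main} is proved in Section
\ref{se:proof}, which is independent of Section \ref{se:quantum}. We end with a
question (Section \ref{se:questions}) and a table (Section \ref{se:appendix}).
The realization of braided symmetric algebras as quantum Schubert cells
\cite[Section 5]{Z} is a separate result and is not discussed.

\section{Brackets Defined by Classical $r$-Matrices}\label{se:brackets}

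\subsection{The Casimir Tensor}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a complex semisimple Lie algebra and put
$\fb=\fh\oplus\fn_+$. All modules are finite-dimensional. We write $\alpha_i$ for
the simple roots and $\omega_i$ for the fundamental weights, numbered as in
\cite{Bou}, $\rho$ for the half sum of the positive roots, and $w_0$ for the
longest element of the Weyl group. The simple module of highest weight $\mu$ is
$V_\mu$, and the $\mu$-weight space of $V$ is $V(\mu)$.

Fix an invariant form $(\cdot,\cdot)$ which is a positive multiple of the Killing
form on each simple factor. Let $H_\mu\in\fh$ correspond to $\mu\in\fh^*$ under
this form. Using a compact real form, choose root vectors $E_\alpha,F_\alpha$ for
$\alpha>0$ so that
\[
(E_\alpha,F_\alpha)=1,\qquad [E_\alpha,F_\alpha]=H_\alpha,
\]
and so that every module has a positive definite Hermitian form
$\langle\cdot,\cdot\rangle$ with $E_\alpha^*=F_\alpha$. Distinct weight spaces
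are then orthogonal. We abbreviate $E_i=E_{\alpha_i}$ and $F_i=F_{\alpha_i}$.
We regard $S^kV$ and $\Lambda^kV$ as the images of the orthogonal projections
$\Sym$ and $\Alt$ of $V^{\otimes k}$, and set
$x_1\wedge\dots\wedge x_k=\Alt(x_1\otimes\dots\otimes x_k)$.

Let $\{X_j\}$ and $\{X^j\}$ be dual bases of $\fg$, and let $\{H_l\}$ be an
orthonormal basis of the real span of the $H_\alpha$. The Casimir tensor
\[
c=\sum_jX_j\otimes X^j=\sum_lH_l\otimes H_l
+\sum_{\alpha>0}(E_\alpha\otimes F_\alpha+F_\alpha\otimes E_\alpha)
\]
is symmetric and invariant, and it is self-adjoint on $V\otimes V$. The Casimir
operator $C=\sum_jX_jX^j$ equals
$\sum_lH_l^2+H_{2\rho}+2\sum_{\alpha>0}F_\alpha E_\alpha$. Thus a vector $w$ of
weight $\mu$ in any module satisfies
\begin{equation}\label{eq:casimir}
\langle Cw,w\rangle=(\mu,\mu+2\rho)\|w\|^2+2\sum_{\alpha>0}\|E_\alpha w\|^2 .
\end{equation}
On $V_\lambda^{\otimes k}$, with subscripts denoting tensor positions, we have
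\begin{equation}\label{eq:coproduct}
C=k(\lambda,\lambda+2\rho)+2\sum_{p<p'}c_{pp'} .
\end{equation}

Invariance of $c$ gives $[c_{12},c_{13}+c_{23}]=0$. Hence the invariant tensor
$\bc=[c_{12},c_{23}]$ changes sign under the transpositions $(12)$ and $(13)$,
and so lies in $\Lambda^3\fg$. In particular,
\begin{equation}\label{eq:bc}
-\bc=[c_{13},c_{23}]=\sum_{j,k}X_j\otimes X_k\otimes[X^j,X^k] .
\end{equation}
Skew-symmetry gives $\Sym\circ\,\bc=\bc\circ\Alt$ on $V^{\otimes3}$. Therefore
$\bc$ restricts to a homomorphism of $\fg$-modules $\Lambda^3V\to S^3V$.

\subsection{The Jacobi Identity}

For $r\in\fg\otimes\fg$ put
$[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$. A \emph{classical
$r$-matrix} is a tensor $r=c+r^-$ with $r^-$ skew-symmetric and $[[r,r]]=0$. It
defines the bracket $\{f,g\}_r=m(r^-(f\otimes g))$ on $S(V)$, where $m$ is
multiplication. The standard $r$-matrix has
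$r^-=\sum_{\alpha>0}(E_\alpha\otimes F_\alpha-F_\alpha\otimes E_\alpha)$ and
gives \eqref{eq:bracket}.

\begin{definition}[\cite{Z}]
A $\fg$-module $V$ is \emph{Poisson} if $\bc(\Lambda^3V)=0$.
\end{definition}

The name is justified by a well known calculation.

\begin{lemma}\label{le:jacobi}
For any classical $r$-matrix $r$, the bracket $\{\cdot,\cdot\}_r$ on $S(V)$
satisfies the Jacobi identity if and only if $V$ is Poisson.
\end{lemma}

\begin{proof}
The terms of $[[r,r]]$ containing both $c$ and $r^-$ add up to
\[
[c_{12},r^-_{13}+r^-_{23}]+[r^-_{12}+r^-_{32},c_{13}]+[r^-_{12}+r^-_{13},c_{23}],
\]
and each of these commutators vanishes by invariance. Hence
$[[r^-,r^-]]=-[[c,c]]=\bc$. Since $\fg$ acts on $S(V)$ by derivations,
\[
\{\{f,g\}_r,h\}_r=m\bigl((r^-_{13}+r^-_{23})\,r^-_{12}(f\otimes g\otimes h)\bigr).
\]
The cyclic sum of this expression is $-m\circ[[r^-,r^-]]=-m\circ\bc$, applied to
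$f\otimes g\otimes h$. It is a derivation in each argument, so it vanishes if and
only if it vanishes on $V^{\otimes3}$. This says that $\Sym\circ\,\bc=0$, or
equivalently $\bc\circ\Alt=0$.
\end{proof}

\section{Poisson Modules over Semisimple Lie Algebras}\label{se:poisson}

\subsection{The Casimir Criterion}\label{se:criterion}

The next lemma contains the only evaluation of $\bc$ that we need.

\begin{lemma}\label{le:test}
Let $V$ be a Poisson module and $v\in V$ a highest weight vector of weight
$\lambda$. If $z\in V$ and $Xz\perp v$ for all $X\in\fn_+$, then
\[
\sum_{\alpha>0}(\lambda,\alpha)\,F_\alpha v\wedge E_\alpha z=0 .
\]
\end{lemma}

\begin{proof}
As a commutator of self-adjoint operators, $\bc$ is skew-adjoint. Taking adjoints
in $\bc\circ\Alt=0$ gives $\Alt\circ\,\bc=0$. Apply this to
$v\otimes v\otimes z$, using \eqref{eq:bc} and
\[
\sum_jX_jv\otimes X^j=v\otimes H_\lambda+\sum_{\alpha>0}F_\alpha v\otimes E_\alpha .
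\]
The result is
\[
2\,v\wedge\sum_{\alpha>0}(\lambda,\alpha)\,F_\alpha v\wedge E_\alpha z
+\sum_{\alpha,\beta>0}F_\alpha v\wedge F_\beta v\wedge[E_\alpha,E_\beta]z=0 .
\]
The vectors $F_\alpha v$, $E_\alpha z$ and $[E_\alpha,E_\beta]z$ all lie in
$v^\perp$. Contracting with $\langle\cdot,v\rangle$ proves the lemma.
\end{proof}

Whenever $V$ is a nontrivial simple module, $v$ and $u$ will denote unit vectors
of the highest weight $\lambda$ and the lowest weight $\nu=w_0\lambda$. We put
\[
\lambda=\sum_jm_j\omega_j,\qquad \delta=\lambda-\nu=\sum_jd_j\alpha_j,\qquad
I=\{i: m_i>0\}.
\]
Since $E_\alpha v=0$, we have
\begin{equation}\label{eq:vu}
c(v\wedge u)=(\lambda,\nu)\,v\wedge u+\sum_{\alpha>0}t_\alpha,
\qquad\text{where } t_\alpha=F_\alpha v\wedge E_\alpha u .
\end{equation}
We recall a standard fact.

\begin{lemma}\label{le:cyclic}
The vector $v\wedge u$ generates the $\fg$-module $\Lambda^2V$.
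\end{lemma}

\begin{proof}
The submodule $M\subset V\otimes V$ generated by $v\otimes u$ contains
$U(\fn_+)(v\otimes u)=v\otimes V$. The set $\{x: x\otimes V\subset M\}$ is a
submodule of $V$ containing $v$. Hence $M=V\otimes V$, and we apply $\Alt$.
\end{proof}

We say that $V$ is \emph{of root type} if $\delta$ is a root. The \emph{support}
of a module is the product of the simple factors of $\fg$ acting nontrivially on
it.

\begin{lemma}\label{le:root}
The module $V$ is of root type if and only if its support is $sl_n$ and
$\lambda\in\{\omega_1,\omega_{n-1}\}$, or its support is $sp_{2n}$ and
$\lambda=\omega_1$. In this case $S^kV\cong V_{k\lambda}$ for all $k$,
$\Hom_\fg(\Lambda^3V,S^3V)=0$, and $V$ is Poisson.
\end{lemma}

\begin{proof}
The weight $\delta$ is the sum of the nonzero dominant weights $\lambda$ and
$-\nu$. A dominant root is the highest root or the highest short root of a simple
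factor. By \cite[Planches I--IX]{Bou} these are fundamental weights, except for
$\omega_1+\omega_{n-1}$ in $sl_n$ and $2\omega_1$ in $sp_{2n}$. (Here we identify
$so_5$ with $sp_4$ and $so_6$ with $sl_4$.) This proves the first assertion.

The symmetric powers of the natural modules of $sl_n$ and $sp_{2n}$ are simple
(see \cite{FH}), so $S^kV\cong V_{k\lambda}$. Since $3\lambda$ is not a weight of
$\Lambda^3V$, every homomorphism $\Lambda^3V\to S^3V$ vanishes, including $\bc$.
\end{proof}

\begin{theorem}\label{th:criterion}
A nontrivial simple module $V$ over a semisimple Lie algebra is Poisson if and
only if $c$ is a scalar on $\Lambda^2V$ or $V$ is of root type. If $V$ is Poisson
and not of root type, the scalar is $(\lambda,\nu)$.
\end{theorem}

\begin{proof}
If $c$ is a scalar on $\Lambda^2V$, then $c_{12}$ and $c_{23}$ are scalars on
$\Lambda^3V$, so their commutator vanishes there. Modules of root type are
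Poisson by Lemma \ref{le:root}.

Now let $V$ be Poisson and not of root type. Put
\[
a_\alpha=\|F_\alpha v\|^2=(\lambda,\alpha),\qquad
b_\alpha=\|E_\alpha u\|^2=-(\nu,\alpha).
\]
As $\delta$ is not a root, every $E_\alpha u$ is orthogonal to $v$, and Lemma
\ref{le:test} applies with $z=u$. It also applies to the opposite Borel
subalgebra, with $v$ and $u$ exchanged. We obtain
\begin{equation}\label{eq:two}
\sum_{\alpha>0}a_\alpha t_\alpha=0,\qquad \sum_{\alpha>0}b_\alpha t_\alpha=0 .
\end{equation}

The space $\Lambda^2V$ is the direct sum of the spaces $V(\mu)\wedge V(\mu')$
over unordered pairs of weights, and
$t_\alpha\in V(\lambda-\alpha)\wedge V(\nu+\alpha)$. Two distinct roots
$\alpha,\beta$ give the same pair only if $\alpha+\beta=\delta$.

Suppose that $t_\alpha\ne0$, so that $a_\alpha,b_\alpha>0$. By \eqref{eq:two},
$\beta=\delta-\alpha$ must be a positive root different from $\alpha$, and
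\[
a_\alpha t_\alpha+a_\beta t_\beta=0,\qquad b_\alpha t_\alpha+b_\beta t_\beta=0 .
\]
Thus $t_\alpha=-s\,t_\beta$ with $s=a_\beta/a_\alpha=b_\beta/b_\alpha>0$. In each
of $t_\alpha$ and $t_\beta$ the two factors have the distinct weights
$\lambda-\alpha$ and $\lambda-\beta$, and so are orthogonal. Comparing norms, we
find
\[
a_\alpha b_\alpha=s^2a_\beta b_\beta=s^4a_\alpha b_\alpha .
\]
Hence $s=1$, and the nonzero $t_\alpha$ cancel in pairs. Now \eqref{eq:vu} reads
$c(v\wedge u)=(\lambda,\nu)\,v\wedge u$. By Lemma \ref{le:cyclic}, $c$ acts by
$(\lambda,\nu)$ on all of $\Lambda^2V$.
\end{proof}

We record two facts about an arbitrary nontrivial simple module. First, for
$i\in I$ the vector $v\wedge F_iv$ is a highest weight vector of weight
$2\lambda-\alpha_i$. The formula
\[
c(v\otimes F_iv)=(\lambda,\lambda-\alpha_i)\,v\otimes F_iv
+(\lambda,\alpha_i)\,F_iv\otimes v
\]
shows that $c$ acts on $v\wedge F_iv$ by
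$\kappa_i=(\lambda,\lambda)-2(\lambda,\alpha_i)$. Therefore
\begin{equation}\label{eq:gap}
\kappa_i-(\lambda,\nu)=\sum_{j\in I}d_j(\lambda,\alpha_j)-2(\lambda,\alpha_i).
\end{equation}
Second, if $\fg$ is simple, then
\begin{equation}\label{eq:depth}
d_j\ge\sum_km_k\qquad\text{for all } j .
\end{equation}
Indeed, $\delta=\sum_km_k(\omega_k-w_0\omega_k)$, and each
$\omega_k-w_0\omega_k$ is a nonzero dominant element of the root lattice. Its
coefficients in the simple roots are positive integers, because the inverse
Cartan matrix has positive entries.

\subsection{The Classification}

Following \cite{Ho,Z}, call a nonzero vector of $\Lambda^kV$ \emph{geometric} if
it spans $\Lambda^kU$ for some $k$-dimensional $\fb$-submodule $U\subset V$. Such
a vector is a highest weight vector. The module $V$ is \emph{geometrically
decomposable} if the geometric vectors generate the $\fg$-module $\Lambda V$.

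Conditions (a)--(f) below are those of \cite[Main Theorem 3.12]{Z}. We have added
(g) and (h), through which the proof runs. Pairs $(\fg,V)$ are taken up to
isomorphism.

\begin{maintheorem}\label{th:main}
For a simple Lie algebra $\fg$ and a simple module $V=V_\lambda$ with
$\lambda\neq0$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $V$ is Poisson.
\item[(b)] $\{\cdot,\cdot\}_r$ is a Poisson bracket on $S(V)$ for one, or
equivalently every, classical $r$-matrix $r$.
\item[(c)] $\Hom_\fg(\Lambda^3V,S^3V)=0$.
\item[(d)] $\Lambda^2V$ is simple, or $(\fg,V)=(sp_{2n},\CC^{2n})$.
\item[(e)] $V$ is geometrically decomposable, or $(\fg,V)=(sp_{2n},\CC^{2n})$.
\item[(f)] The pair $(\fg,\lambda)$ occurs in this list:
 \begin{itemize}
 \item[(i)] $sl_n$ with $\omega_1,\ 2\omega_1,\ \omega_2,\ \omega_{n-2},\
 \omega_{n-1}$ or $2\omega_{n-1}$;
 \item[(ii)] $so_n$ with $\omega_1$; $so_5$ with $\omega_2$; $so_8$ with
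 $\omega_3$ or $\omega_4$; $so_{10}$ with $\omega_4$ or $\omega_5$;
 \item[(iii)] $sp_{2n}$ with $\omega_1$; $sp_4$ with $\omega_2$;
 \item[(iv)] $E_6$ with $\omega_1$ or $\omega_6$.
 \end{itemize}
\item[(g)] $c$ is a scalar on $\Lambda^2V$, or $(\fg,V)=(sp_{2n},\CC^{2n})$.
\item[(h)] $I$ consists of a single index $i$, and $d_i\le2$.
\end{itemize}
\end{maintheorem}

Lemma \ref{le:jacobi} and Theorem \ref{th:criterion} link (a), (b) and (g). In
Section \ref{se:proof} we show that (g) implies (e), that (e) implies (h), and
that (h) implies (d) and (c). The list (f) is the solution set of (h).

The general case reduces to Theorem \ref{th:main} as follows.

\begin{theorem}\label{th:semisimple}
Let $\fg$ be semisimple.
\begin{itemize}
\item[(a)] A nontrivial simple module whose support is not simple is Poisson if
and only if the support is $sl_m\times sl_n$, the module is $\CC^m\otimes\CC^n$
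up to dualizing either factor, and the roots of the two factors have equal
length.
\item[(b)] A direct sum of simple modules is Poisson if and only if every summand
is Poisson and no simple factor of $\fg$ acts nontrivially on two summands.
\end{itemize}
\end{theorem}

With the usual normalization $(\alpha,\alpha)=2$ in type $A$, the condition on
lengths is automatic and (a) gives \cite[Theorem 3.13]{Z}.

\begin{proof}
(a) Such a module is not of root type. If it is Poisson, Theorem
\ref{th:criterion} gives $\kappa_i=(\lambda,\nu)$ for all $i\in I$. By
\eqref{eq:gap}, the number $(\lambda,\alpha_i)$ is independent of $i\in I$, and
hence $\sum_{j\in I}d_j=2$. Apply \eqref{eq:depth} to each factor of the support.
There must be exactly two factors, each containing one index $i\in I$, with
$d_i=m_i=1$. By the table in Section \ref{se:appendix}, each factor is of type
$A$ and acts by its natural module or the dual. The root lengths agree because
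$(\alpha_i,\alpha_i)=2(\lambda,\alpha_i)$.

Conversely, rescale so that the roots have square length $2$. On
$(\CC^m\otimes\CC^n)^{\otimes2}$ we then have
$c=\tau'+\tau''-\frac1m-\frac1n$, where $\tau'$ exchanges the two copies of
$\CC^m$ and $\tau''$ those of $\CC^n$. The same formula holds for the duals. On
the exterior square $\tau'\tau''=-1$, so $\tau'+\tau''=0$ and $c$ is a scalar.

(b) Let $V=\bigoplus_pV^{(p)}$ be Poisson, and choose the Hermitian form so that
the summands are orthogonal. Each summand is Poisson by definition. Apply Lemma
\ref{le:test} to a highest weight vector $v\in V^{(p)}$ of weight $\lambda$ and
to any $z\in V^{(p')}$, where $p'\ne p$. The vectors $F_\alpha v$ with
$(\lambda,\alpha)>0$ are linearly independent, so the corresponding $E_\alpha$
annihilate $V^{(p')}$. The annihilator of $V^{(p')}$ is an ideal, so it contains
the support of $V^{(p)}$.

Conversely, $\bc$ is the sum of the corresponding tensors of the simple factors.
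If the supports have no common factor, $\bc$ therefore kills
$V^{(p)}\otimes V^{(p')}\otimes V^{(p'')}$ unless $p=p'=p''$. Thus
$\bc(\Lambda^3V)=\sum_p\bc(\Lambda^3V^{(p)})$, which vanishes when the summands
are Poisson.
\end{proof}

\section{Braided Symmetric Algebras}\label{se:quantum}

\subsection{The Braiding and Its Classical Limit}

Let $\fg$ be semisimple, with the form scaled so that every $(\alpha_i,\alpha_i)$
is an even integer, and let $U_q(\fg)$ be the associated quantized enveloping
algebra. Let $V^q$ be a finite-dimensional module of type $1$ with classical
limit $V$. We extend scalars from $\CC(q)$ to $K=\CC((\hbar))$ by $q=e^\hbar$,
which changes no dimensions. Write $\tau$ for the flip of $V\otimes V$. We use the
following standard facts (see \cite[Chapters 8 and 10]{CP} and \cite{Dr}).
\begin{itemize}
\item[(Q1)] $V^q$ has a lattice $V[[\hbar]]$, compatible with weights, on which
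the action deforms that of $\fg$ on $V$. The simple module $V^q_\mu$ has
classical limit $V_\mu$.
\item[(Q2)] The braiding $\RR$ of $V^q\otimes V^q$ is a module map satisfying the
braid relation. It preserves the lattice, and $\RR=\tau(1+\hbar r+O(\hbar^2))$
for a classical $r$-matrix $r$. The universal $R$-matrix is the product of those
of the simple factors.
\item[(Q3)] $\RR^2$ is diagonalizable over $K$, with eigenvalues of the form
$q^t$, $t\in\QQ$.
\end{itemize}

Since $\RR^2=1+2\hbar c+O(\hbar^2)$, the operators
\[
\Theta=\frac1{2\hbar}\log\RR^2=c+O(\hbar),\qquad
\sigma=\RR\,e^{-\hbar\Theta}=\tau\bigl(1+\hbar r^-+O(\hbar^2)\bigr)
\]
are defined on $(V\otimes V)[[\hbar]]$. They commute, and $\sigma^2=1$. The
involution $\sigma$ is the normalized braiding of \cite{BZ}. The image $L$ of the
idempotent $(1-\sigma)/2$ is a direct summand of the lattice, and
$L/\hbar L=\Lambda^2V$. The \emph{braided symmetric algebra} is
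\[
S_\sigma(V^q)=K\otimes A,\qquad A=T(V[[\hbar]])/\langle L\rangle ,
\]
with tensor products taken over $\CC[[\hbar]]$. Each graded piece $A_k$ is a
finitely generated $\CC[[\hbar]]$-module, and $A/\hbar A=S(V)$. Hence
\begin{equation}\label{eq:upper}
\dim S_\sigma(V^q)_k\le\dim S^kV ,
\end{equation}
with equality if and only if $A_k$ is free. The module $V^q$ is \emph{flat} if
equality holds for all $k$. One may equally use the braided symmetric powers
$S^k_\sigma V^q$, which have the same dimensions as the $S_\sigma(V^q)_k$ (see
\cite{BZ} and \cite[Section 3]{CT}).

\subsection{Flat Modules}

\begin{proposition}\label{pr:flat}
If $c$ acts on $\Lambda^2V$ by a scalar $\kappa$, then $V^q$ is flat.
\end{proposition}

\begin{proof}
By (Q3), $\Theta$ is diagonalizable over $K$ with rational eigenvalues. Its
characteristic polynomial on $L$ is thus independent of $\hbar$, and so equals
that of $c$ on $\Lambda^2V$. Hence $\Theta=\kappa$ on $L$, and
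$\Psi=q^{-\kappa}\RR$ acts on $L$ by $-1$.

Let $\Psi_p$ denote $\Psi$ acting in positions $p,p+1$ of $(V^q)^{\otimes k}$.
For a permutation $w\in\mathfrak S_k$ with reduced expression
$s_{p_1}\cdots s_{p_l}$, put $\Psi_w=\Psi_{p_1}\cdots\Psi_{p_l}$. This is well
defined by the braid relation. For each $p$ we have
\[
\Sigma_k:=\sum_{w\in\mathfrak S_k}\Psi_w
=\Bigl(\sum_{w:\ ws_p>w}\Psi_w\Bigr)(1+\Psi_p).
\]
Since $1+\Psi$ kills $L$, the operator $\Sigma_k$ factors through
$S_\sigma(V^q)_k$. Modulo $\hbar$ it equals $k!\Sym$, so its rank is at least
$\dim S^kV$. This forces equality in \eqref{eq:upper}.
\end{proof}

\begin{maintheorem}\label{th:flat}
Let $\fg$ be semisimple. A finite-dimensional $U_q(\fg)$-module $V^q$ of type $1$
is flat if and only if its classical limit $V$ is Poisson.
\end{maintheorem}

\begin{proof}
For the ``only if'' part and for modules of root type we argue as in \cite{BZ}.
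If $V^q$ is flat, then $A$ has no torsion, so $\hbar^{-1}(fg-gf)$ induces a
Poisson bracket on $A/\hbar A=S(V)$. The relations
$x\otimes y=\sigma(x\otimes y)$ show that it agrees with $\{\cdot,\cdot\}_r$ on
$V$, and hence everywhere. By Lemma \ref{le:jacobi}, $V$ is Poisson.

Conversely, let $V$ be Poisson, and suppose first that it is simple. By Theorem
\ref{th:criterion} and Proposition \ref{pr:flat}, we may assume that $V$ is of
root type. The weight $2\lambda$ does not occur in $L$, so $v^{\otimes k}$ has
nonzero image in $S_\sigma(V^q)_k$. This image is a highest weight vector of
weight $k\lambda$. By (Q1) and Lemma \ref{le:root},
\[
\dim S_\sigma(V^q)_k\ge\dim V_{k\lambda}=\dim S^kV ,
\]
and $V^q$ is flat.

In general, Theorem \ref{th:semisimple}(b) shows that the simple summands of $V$
are Poisson and that their supports have no common factor. By (Q2), $\RR$ is then
the flip between any two distinct summands, and so is $\sigma$. Therefore
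$S_\sigma(V^q)$ is the ordinary tensor product of the braided symmetric algebras
of the summands, and $V^q$ is flat.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

In this section $\fg$ is simple, $V=V_\lambda$ is nontrivial, and the notation is
that of Section \ref{se:criterion}. If $V$ is not of root type, then both factors
of each $t_\alpha$ are orthogonal to $v$, and \eqref{eq:vu} gives
\begin{equation}\label{eq:mean}
\langle c(v\wedge u),v\wedge u\rangle=(\lambda,\nu)\,\|v\wedge u\|^2 .
\end{equation}

We will also need the geometric vectors of low degree. Let $U\subset V$ be a
nonzero $\fb$-submodule. Choose a basis $x_1,x_2,\dots$ of weight vectors in $U$,
ordered by decreasing height, so that every $E_j$ maps $x_p$ into the span of its
predecessors. Only the multiples of $v$ are killed by all $E_j$. Hence we may
take $x_1=v$, and
\begin{equation}\label{eq:flag}
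\text{for each $p>1$ there is $j$ with }\
0\ne E_jx_p\in\operatorname{span}(x_1,\dots,x_{p-1}).
\end{equation}
Now $V(\lambda-\alpha_j)=\CC F_jv$, which is nonzero exactly when $j\in I$. So
the geometric vectors of degree two are the nonzero multiples of the
$v\wedge F_iv$ with $i\in I$.

\subsection{Necessary Conditions}

\begin{proposition}\label{pr:geometric}
If $c$ is a scalar on $\Lambda^2V$, then $V$ is geometrically decomposable.
\end{proposition}

\begin{proof}
By \eqref{eq:coproduct}, $C$ is a scalar on $\Lambda^kV$. If $\mu$ is the highest
weight of a summand of $\Lambda^kV$, this scalar is $(\mu,\mu+2\rho)$. By
\eqref{eq:casimir}, $\fn_+$ then kills the whole $\mu$-weight space of
$\Lambda^kV$. This space is spanned by nonzero products
$w=x_1\wedge\dots\wedge x_k$ of weight vectors. For each of them the line $\CC w$
is $\fb$-stable, and hence so is
$\{x: x\wedge w=0\}=\operatorname{span}(x_1,\dots,x_k)$. Thus every highest
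weight vector of $\Lambda^kV$ is a sum of geometric vectors.
\end{proof}

\begin{proposition}\label{pr:inequality}
If $V$ is geometrically decomposable and not of root type, then {\rm(h)} holds.
\end{proposition}

\begin{proof}
The vectors $v\wedge F_iv$ with $i\in I$ generate $\Lambda^2V$, so the
eigenvalues of $c$ on $\Lambda^2V$ are the $\kappa_i$. Since $c$ is self-adjoint,
\eqref{eq:mean} gives $\kappa_i\le(\lambda,\nu)$ for some $i\in I$. By
\eqref{eq:gap},
\[
\sum_{j\in I}d_j(\lambda,\alpha_j)\le2(\lambda,\alpha_i).
\]
All terms on the left are positive, and $d_i\ge|I|$ by \eqref{eq:depth}. Hence
$I=\{i\}$ and $d_i\le2$.
\end{proof}

\subsection{Sufficient Conditions}

\begin{proposition}\label{pr:square}
If {\rm(h)} holds and $V$ is not of root type, then $\Lambda^2V$ is simple.
\end{proposition}

\begin{proof}
Since $I=\{i\}$, every weight of $V$ other than $\lambda$ is at most
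$\lambda-\alpha_i$ in the dominance order. Hence every weight of $\Lambda^2V$ is
at most $\mu_0=2\lambda-\alpha_i$, and the $\mu_0$-weight space is spanned by
$v\wedge F_iv$. For dominant $\mu<\mu_0$ we have
\[
(\mu_0,\mu_0+2\rho)-(\mu,\mu+2\rho)=(\mu_0-\mu,\ \mu_0+\mu+2\rho)>0 .
\]
By \eqref{eq:coproduct}, the largest eigenvalue of $c$ on $\Lambda^2V$ is
therefore $\kappa_i$, and its eigenspace is a single copy of $V_{\mu_0}$.

On the other hand, $d_i\le2$ and \eqref{eq:gap} give
$(\lambda,\nu)\ge\kappa_i$. As $c$ is self-adjoint, \eqref{eq:mean} forces
$v\wedge u$ to lie in this eigenspace. By Lemma \ref{le:cyclic},
$\Lambda^2V\cong V_{\mu_0}$.
\end{proof}

\begin{proposition}\label{pr:cube}
If {\rm(h)} holds and $V$ is geometrically decomposable, then
$\Hom_\fg(\Lambda^3V,S^3V)=0$.
\end{proposition}

\begin{proof}
Put $x=F_iv$. By \eqref{eq:flag} and $I=\{i\}$, every geometric vector of degree
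three is a multiple of some $v\wedge x\wedge y$, where $y$ is a weight vector
with $E_jy=x$ for some $j$. Its weight is $\mu=3\lambda-2\alpha_i-\alpha_j$. It
suffices to show that a vector $f\in S^3V$ of weight $\mu$ with $\fn_+f=0$ is
zero.

The space $V(\lambda-\alpha_i-\alpha_j)$ is spanned by $F_jF_iv$, so it equals
$\CC y$. Distributing $\alpha_i,\alpha_i,\alpha_j$ among three factors, we see
that in the polynomial ring $S(V)$
\[
f=v^2z+s\,vxy+t\,x^3,\qquad z\in V(\lambda-2\alpha_i-\alpha_j),\quad s,t\in\CC,
\]
where $t=0$ unless $j=i$.

If $j\ne i$, then $E_jx=0$ and $0=E_jf=v^2E_jz+s\,vx^2$, so $s=0$. Thus $f=v^2z$
and $\fn_+z=0$. Since the weight of $z$ is not $\lambda$, we get $z=0$.

If $j=i$, then $z\in\CC F_i^3v=0$, because $m_i\le d_i\le2$ by \eqref{eq:depth}.
We have $E_ix=av$ with $a=(\lambda,\alpha_i)>0$, and so
\[
0=E_if=sa\,v^2y+(s+3at)\,vx^2 .
\]
Hence $s=t=0$.
\end{proof}

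\subsection{Conclusion of the Proof}

Conditions (a) and (b) are equivalent by Lemma \ref{le:jacobi}.

Let $\ell_i$ be the coefficient of $\alpha_i$ in $\omega_i-w_0\omega_i$.
Condition (h) says that $\lambda=m\omega_i$ with $m\ell_i\le2$. By the table in
Section \ref{se:appendix}, $\ell_i=1$ only at the end nodes in type $A$, which
gives $\omega_1,2\omega_1,\omega_{n-1},2\omega_{n-1}$ for $sl_n$. The nodes with
$\ell_i=2$ give exactly the other entries of (f). Hence (f) and (h) are
equivalent.

If $V$ is of root type, all the conditions hold. Indeed, Lemma \ref{le:root}
gives (a), (c) and (f). Conditions (d), (e) and (g) allow $(sp_{2n},\CC^{2n})$
explicitly. They hold for the natural module of $sl_n$ and its dual, whose
exterior squares are simple, by Schur's lemma and Proposition
\ref{pr:geometric}.

If $V$ is not of root type, then $(\fg,V)\ne(sp_{2n},\CC^{2n})$, and (a) is
equivalent to (g) by Theorem \ref{th:criterion}. Propositions \ref{pr:geometric},
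\ref{pr:inequality} and \ref{pr:square}, followed by Schur's lemma, give
\[
\text{(g)}\Rightarrow\text{(e)}\Rightarrow\text{(h)}\Rightarrow\text{(d)}
\Rightarrow\text{(g)} .
\]
These conditions imply (c) by Proposition \ref{pr:cube}. Finally, (c) implies (a)
because $\bc:\Lambda^3V\to S^3V$ is a homomorphism. \qed

\begin{remark}
For $(sp_{2n},\CC^{2n})$ with $n\ge2$, the module $\Lambda^2V$ has a proper
trivial summand and only one geometric line. So $\Lambda^2V$ is not simple and
$V$ is not geometrically decomposable. The exceptions in (d) and (e) are
therefore needed.
\end{remark}

\section{A Further Question}\label{se:questions}

For any Lie algebra with a nondegenerate invariant symmetric form, a module is
Poisson as soon as $c$ is a scalar on its exterior square. The same holds for Lie
superalgebras. Our proof of the converse uses a positive definite Hermitian form,
which is usually unavailable in that setting.

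\begin{problem}
Determine the simple Poisson modules over basic classical Lie superalgebras for
which $c$ is not a scalar on the exterior square.
\end{problem}

\section{Appendix}\label{se:appendix}

The table gives the coefficient $\ell_i$ of $\alpha_i$ in
$\omega_i-w_0\omega_i$. It is read from the expansions of the fundamental weights
in \cite[Planches I--IX]{Bou}. Recall that $-w_0$ is the nontrivial diagram
automorphism for $sl_n$ with $n\ge3$, for $so_{2n}$ with $n$ odd, and for $E_6$.
It is the identity otherwise.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\fg & \ell_i\\ \hline
sl_n\ (n\ge2) & \min(i,\,n-i)\\
so_{2n+1},\ sp_{2n}\ (n\ge2) & 2i\ \text{ for } i<n;\quad n\ \text{ for } i=n\\
so_{2n}\ (n\ge4) & 2i\ \text{ for } i\le n-2;\quad
   \lfloor n/2\rfloor\ \text{ for } i=n-1,\,n\\
E_6 & 2,\ 4,\ 6,\ 12,\ 6,\ 2\\
E_7 & 4,\ 7,\ 12,\ 24,\ 15,\ 8,\ 3\\
E_8 & 8,\ 16,\ 28,\ 60,\ 40,\ 24,\ 12,\ 4\\
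F_4 & 4,\ 12,\ 12,\ 4\\
G_2 & 4,\ 4
\end{array}
\]

\end{document}
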